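\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{th:A}}
\newtheorem*{theoremB}{Theorem \ref{th:B}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cubical dimension of free-by-cyclic groups]{Hyperbolic
free-by-cyclic groups have unbounded cubical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

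\begin{abstract}
For every $d$ and every sufficiently large $k$, we construct a fully
irreducible automorphism of the free group of rank $k$ whose mapping
torus is hyperbolic and acts properly on no CAT(0) cube complex of
dimension at most $d$.
\end{abstract}
\maketitle

\section{Introduction}\label{sc:intro}

An outer automorphism $\phi \in \Out F_k$ of a free group has a mapping
torus
\[ G_\phi = \la F_k, t \mid tzt^{-1} = \Phi(z),\ z \in F_k \ra, \]
where $\Phi \in \Aut F_k$ represents $\phi$. These free-by-cyclic groups
share many features with the fundamental groups of fibered
$3$--manifolds. We call $\phi$ \emph{hyperbolic} if it has no nontrivial
periodic conjugacy class. This happens exactly when $G_\phi$ is a
hyperbolic group \cite{BF,Brinkmann}. We call $\phi$ \emph{fully
irreducible} if no positive power of $\phi$ preserves the conjugacy class
of a nontrivial proper free factor.

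One of the shared features is cubulation. Hagen and Wise proved that if
$\phi$ is hyperbolic, then $G_\phi$ acts freely and cocompactly on a
CAT(0) cube complex \cite{HW1,HW2}. The \emph{cubical dimension} of a
group is the least dimension of a CAT(0) cube complex on which it acts
properly, so each hyperbolic $G_\phi$ has finite cubical dimension. All
of these groups have geometric dimension two, and one may ask whether
their cubical dimensions are uniformly bounded as well.

For $k=2$, where no automorphism is hyperbolic, square complexes always
suffice \cite{BK}. For $k=3$, Gersten found a non-hyperbolic mapping
torus that is not a CAT(0) group \cite{Gersten}. His argument takes place
in a subgroup isomorphic to $\BZ^2$. In the hyperbolic case, the best
lower bound that we know of is due to Brady and Crisp, who found a
hyperbolic group $F_6 \rtimes \BZ$ that acts properly on no proper CAT(0)
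space of dimension two \cite{BC}. Outside the class of free-by-cyclic
groups, Jankiewicz showed that $C'(1/6)$ groups can have arbitrarily
large cubical dimension \cite{Jankiewicz}; see \cite{KO} for further
dimension gaps. Our main result is that there is no uniform bound for
hyperbolic mapping tori, even with fully irreducible monodromy.

\begin{theoremA}
For every $d \geq 2$ there is a number $k(d)$ with the following
property. If $k \geq k(d)$, then there are a hyperbolic fully irreducible
$\phi \in \Out F_k$ and a nontrivial element of $F_k$ that fixes a point
in every action of $G_\phi$ on a CAT(0) cube complex of dimension at most
$d$. In particular, $G_\phi$ has cubical dimension greater than $d$.
\end{theoremA}

\begin{remark}
The actions need not be cocompact, and the complexes need not be locally
finite. The automorphisms are explicit, with
$\log\log k(d) = O(d^2\log d)$. We do not decide whether the cubical
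dimension is bounded when the rank $k$ is fixed.
\end{remark}

Jankiewicz finds pairs of short words that are candidates to generate
free semigroups in a $d$--dimensional action, and imposes a relation on
each pair. In a mapping torus there is little room for such relations:
two noncommuting elements of $F_k$ satisfy none. What one can do, as in
Gersten's example, is make many elements outside of $F_k$ conjugate to
powers of $t$. This prescribes their translation lengths in every action.
Our other main result says that in bounded dimension, finitely many such
prescriptions force a commutator to be elliptic. Here $H$ is the free
group on $t$ and $b$, with word length $|\cdot|$, the homomorphism
$\chi\colon H \to \BZ$ is the exponent sum of $t$, and $\ell$ is stable
combinatorial translation length.

\begin{theoremB}
Let $d \geq 2$ and $N = d!$. There is a number $L = L(d)$ with the
following property. If $H$ acts on a CAT(0) cube complex of dimension at
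most $d$, and
\[ \ell(g) = \chi(g)\ell(t) \quad\text{whenever } \chi(g) > 0
\text{ and } |g| \leq L, \]
then $[t^N,b^N]^N$ fixes a point.
\end{theoremB}

The hypothesis is satisfied by the action of $H$ on a line through
$\chi$. An action may resemble this one at a very large scale and be
complicated at a much smaller scale, which a rescaled limit would not
see. We therefore separate the two kinds of behavior exactly. In Section
\ref{sc:base} we find a basepoint near which each hyperplane either is
flipped on both sides by short words, or is flipped on neither side even
by much longer words. In Section \ref{sc:elliptic} we show that
hyperplanes of the second kind behave as in an abelian action. Any
hyperplane of the first kind then produces a word that violates the
hypothesis.

To pass to Theorem \ref{th:A}, we write down an automorphism $\Psi$ whose
mapping torus has the required conjugacies, and compose it with a power
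of a Dehn twist that does not disturb them (Section \ref{sc:fi}).
Periodic conjugacy classes and free factors are excluded by a quantity
that must increase under either the automorphism or its inverse. This
device is due to Fathi \cite{Fathi}, and was used for compositions
$\phi^m\psi$ in $\Out F_k$ by Clay and Pettet \cite{CP2}. Our quantity is
an instance of their free volume \cite{CP1}.

\section{Preliminaries}\label{sc:prelim}

\subsection{Cube complexes}\label{ssc:cubes}

We refer to \cite{Sageev} for background. Let $X$ be a CAT(0) cube
complex of dimension at most $d$. All actions are by cubical
automorphisms, and $\dist$ is the metric of the $1$--skeleton. We regard
a halfspace $h$ as a set of vertices and write $h^*$ for its complement.
Two halfspaces $h$ and $h'$ are \emph{nested} if one contains the other,
equality being allowed. They \emph{cross} if each of $h,h^*$ meets each
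of $h',h'^*$. For vertices $x$ and $z$, put
\[ \CH(x|z) = \{ h \mid x \notin h,\ z \in h \}. \]
We use the following standard facts.
\begin{enumerate}
\item The set $\CH(x|z)$ has $\dist(x,z)$ elements. Hence an infinite
strictly decreasing sequence of halfspaces has empty intersection.
\item Among any $d+1$ halfspaces, two do not cross. Two elements of
$\CH(x|z)$ either cross or are nested, so by Dilworth's theorem
$\CH(x|z)$ can be partitioned into at most $d$ chains.
\item Finitely many pairwise intersecting halfspaces have nonempty
intersection $C$. If $y$ is the vertex of $C$ nearest to $x$, then every
halfspace that contains $x$ but not $y$ is disjoint from $C$.
\item After one cubical subdivision, an action is \emph{without
inversions}: $gh \neq h^*$ for all $g$ and $h$ \cite{Haglund}.
Subdivision preserves dimension and doubles distances.
\end{enumerate}

Following Caprace and Sageev \cite{CS}, we say that $f$ \emph{flips} $h$
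if $fh \subseteq h^*$. This means that $fh \cap h = \emptyset$, so
$f^{-1}$ also flips $h$, and $f$ flips every halfspace contained in $h$.

\subsection{Translation length}\label{ssc:length}

For an automorphism $g$ of $X$, let
\[ \ell(g) = \lim_{n \to \infty} \tfrac1n \dist(y,g^ny). \]
This is independent of the vertex $y$ and invariant under conjugation. We
have $\ell(g^n) = |n|\ell(g)$ and $\ell(g) \leq \dist(y,gy)$.

\begin{lemma}\label{lm:skewer}
The number of $h \in \CH(y|gy)$ with $gh \subseteq h$ is at most
$\ell(g)$.
\end{lemma}

\begin{proof}
For such an $h$, we have $g^jy \in g^ih$ if and only if $j > i$. As $h$
varies and $0 \leq i < n$, the halfspaces $g^ih$ are therefore distinct
elements of $\CH(y|g^ny)$. Divide by $n$ and let $n \to \infty$.
\end{proof}

\subsection{Core graphs}\label{ssc:core}

Fix a basis of $F_k$. The conjugacy class of a nontrivial finitely
generated subgroup $A \leq F_k$ is represented by its \emph{core graph}.
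This is a finite connected graph without vertices of valence one,
immersed in the rose \cite{Stallings1}. Its edges are oriented and
labeled by basis elements.

Let $s$ be a basis element, and let $P$ be generated by the other basis
elements. Collapsing all edges of the Cayley tree that are not labeled
$s$ gives the Bass--Serre tree $T(P,s)$. Its vertices are the cosets
$zP$, and it has an edge from $zP$ to $zsP$ for each $z \in F_k$. The
number of $s$--edges in the core graph of $A$ equals the number of
$A$--orbits of edges in the minimal $A$--invariant subtree of $T(P,s)$.
This is the free volume of \cite{CP1}. It is zero exactly when $A$ is
conjugate into $P$.

We call a nonempty subgraph of a connected graph \emph{convex} if it
contains every reduced edge path whose endpoints it contains.
Equivalently, it is connected and carries the whole fundamental group.

\section{Producing a balanced basepoint}\label{sc:base}

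In this section and the next, $d \geq 2$ and $H = \la t,b \ra$ acts
without inversions on a CAT(0) cube complex $X$ of dimension at most $d$.
We fix the constants
\begin{equation}\label{eq:constants}
N = d!, \quad M = 10d^2, \quad K = N^2(4M+9), \quad
L = d(20K)^{2d+1}.
\end{equation}

For a halfspace $h$, let $\rho(h)$ be the least length of an element of
$H$ that flips $h$, if there is one of length less than $L$. Otherwise
let $\rho(h) = L$. Then
\begin{equation}\label{eq:rho}
h' \subseteq h \ \Longrightarrow\ \rho(h') \leq \rho(h),
\qquad\text{and}\qquad |\rho(gh) - \rho(h)| \leq 2|g|.
\end{equation}
We place the basepoint on the side of each hyperplane that is harder to
flip.

\begin{lemma}\label{lm:base}
There is a vertex $y$ such that $\rho(h) \geq \rho(h^*)$ for every
halfspace $h$ containing $y$.
\end{lemma}

\begin{proof}
Call $h$ \emph{heavy} if $\rho(h) > \rho(h^*)$. We need a vertex that
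lies in every heavy halfspace. Any two heavy halfspaces $h$ and $h'$
meet, since otherwise \eqref{eq:rho} gives
\[ \rho(h) \leq \rho(h'^*) < \rho(h') \leq \rho(h^*) < \rho(h). \]
Fix a vertex $x$. If $h$ is heavy and $x \notin h$, then some $f$ with
$|f| < L$ flips $h^*$, and so $h \in \CH(x|fx)$. Hence only finitely many
heavy halfspaces miss $x$. If there are none, take $y = x$. Otherwise let
$C$ be their intersection, and let $y$ be the vertex of $C$ nearest to
$x$. By fact (3) of Section \ref{ssc:cubes}, a heavy halfspace containing
$x$ meets $C$, and therefore contains $y$.
\end{proof}

Fix such a vertex $y$. Partition each of $\CH(y|ty)$ and $\CH(y|by)$ into
at most $d$ nonempty chains, and call these the \emph{basic chains}. The
\emph{values} of a basic chain are the numbers $\rho(h)$ and $\rho(h^*)$,
for $h$ in the chain. A basic chain may be arbitrarily long, but its
values turn out to be nearly constant. This gives a gap.

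\begin{lemma}\label{lm:gap}
There are integers $r \geq d$ and $R = Kr \leq L$ such that, for each
basic chain, either all of its values are at most $r$ or all of its
values exceed $10R$.
\end{lemma}

\begin{proof}
Let $s \in \{t,b\}$ and $h \in \CH(y|sy)$. Both $h^*$ and $s^{-1}h$
contain $y$. By Lemma \ref{lm:base} and \eqref{eq:rho},
\[ \rho(h) \leq \rho(h^*) \leq \rho(s^{-1}h^*) + 2
\leq \rho(s^{-1}h) + 2 \leq \rho(h) + 4. \]
If $h'$ is the smallest member of the basic chain of $h$, then
\[ \rho(h') \leq \rho(h) \leq \rho(h^*) \leq \rho(h'^*)
\leq \rho(h') + 4. \]
Thus the values of each basic chain lie in an interval of length $4$.

Put $r_i = d(20K)^i$, and consider the $2d+1$ windows $(r_i,10Kr_i]$ with
$0 \leq i \leq 2d$. An interval of length $4$ meets at most one window,
and there are at most $2d$ basic chains. So some window meets none of
their intervals, and we take $r$ to be the corresponding $r_i$.
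\end{proof}

Fix $r$ and $R$ as in Lemma \ref{lm:gap}.

\begin{definition}
A halfspace $h$ is \emph{straight} if $\rho(h) > 5R$ and
$\rho(h^*) > 5R$. For $g \in H$, let $S(g)$ be the number of straight
halfspaces in $\CH(y|gy)$.
\end{definition}

\begin{lemma}\label{lm:invariant}
Let $f,g \in H$.
\begin{enumerate}
\item If $h$ is in a basic chain and $|f| \leq 2R$, then $fh$ is straight
if and only if the values of the chain exceed $10R$.
\item Every element of $\CH(y|gy)$ has the form $f'h$ or $f'h^*$, with
$h$ in a basic chain and $|f'| \leq |g|$.
\item If $|f|,|g| \leq R$ and $h \in \CH(y|gy)$, then $fh$ is straight if
and only if $h$ is straight.
\end{enumerate}
\end{lemma}

\begin{proof}
Translation by $f$ changes $\rho$ by at most $4R$. Since
$r + 4R \leq 5R < 10R - 4R$, this proves (1). A halfspace in $\CH(y|gy)$
separates the translates of $y$ by two consecutive prefixes of $g$, which
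proves (2). Part (3) follows from (1) and (2).
\end{proof}

\section{Producing an elliptic commutator}\label{sc:elliptic}

We keep the notation of Section \ref{sc:base}, and begin by showing that
short $N$th powers act on straight halfspaces like translations. The use
of $N$th powers, and the all-or-nothing form of part (2) below, should be
compared with \cite{KS} and \cite[Section~2]{Jankiewicz}.

\begin{lemma}\label{lm:sign}
Suppose $N|g| \leq R$.
\begin{enumerate}
\item If $h$ is straight, then $h$ and $g^Nh$ are nested. We set
$\sigma_g(h) = 1$, $0$ or $-1$ according as $g^Nh \subsetneq h$,
$g^Nh = h$ or $g^Nh \supsetneq h$.
\item If $h$ and $h'$ are straight and nested, then
$\sigma_g(h) = \sigma_g(h')$.
\item Every straight $h \in \CH(y|g^Ny)$ has $\sigma_g(h) = 1$. In
particular, $S(g^N) \leq N\ell(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two of $h, gh, \ldots, g^dh$ do not cross, so $h$ and $g^jh$ do not
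cross for some $1 \leq j \leq d$. As $|g^j| \leq R$, the element $g^j$
flips neither $h$ nor $h^*$. Hence $h$ and $g^jh$ are nested. Since $j$
divides $N$, so are $h$ and $g^Nh$.

(2) Say $h' \subseteq h$. Suppose that $\sigma_g(h) = 1$ and
$\sigma_g(h') \leq 0$. Then $h' \subseteq g^{Nn}h' \subseteq g^{Nn}h$ for
all $n \geq 0$. This is impossible, as the halfspaces $g^{Nn}h$ strictly
decrease. The same argument applies to $g^{-1}$, so the two signs agree
whenever $\sigma_g(h) \neq 0$. Taking complements reverses both the
inclusion and the signs, so they also agree whenever
$\sigma_g(h') \neq 0$.

(3) The vertex $g^Ny$ lies in $h$ but not in $g^Nh$, so
$\sigma_g(h) = 1$. Now apply Lemma \ref{lm:skewer} to $g^N$.
\end{proof}

Suppose $N|a| \leq R$. Extend $\sigma_a$ by zero to the halfspaces that
are not straight, and for $g \in H$ define
\[ \theta_a(g) = \sum_{h \in \CH(y|gy)} \sigma_a(h). \]
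By the definition and Lemma \ref{lm:sign}(3),
\begin{equation}\label{eq:theta}
\theta_a(g) \leq S(g) \qquad\text{and}\qquad \theta_a(a^N) = S(a^N).
\end{equation}

\begin{lemma}\label{lm:additive}
If $N(|g_1| + \cdots + |g_n|) \leq R$, then
\[ \theta_a(g_1^N \cdots g_n^N)
= \theta_a(g_1^N) + \cdots + \theta_a(g_n^N). \]
In particular, $\theta_a(g^{-N}) = -\theta_a(g^N)$ if $2N|g| \leq R$.
\end{lemma}

\begin{proof}
Since $\sigma_a(h^*) = -\sigma_a(h)$, the sum of $\sigma_a$ over
$\CH(x|z)$ equals
\[ \frac12 \sum_h \sigma_a(h)
\bigl(\mathbf{1}_h(z) - \mathbf{1}_h(x)\bigr). \]
It is therefore additive along any sequence of vertices. With
$w = g_2^N \cdots g_n^N$, this gives
\[ \theta_a(g_1^Nw)
= \theta_a(g_1^N) + \sum_{h \in \CH(y|wy)} \sigma_a(g_1^Nh). \]
Let $h \in \CH(y|wy)$. By Lemma \ref{lm:invariant}(3), either both or
neither of $h$ and $g_1^Nh$ are straight. If both are, then they are
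nested by Lemma \ref{lm:sign}(1), and Lemma \ref{lm:sign}(2) applies. In
either case $\sigma_a(g_1^Nh) = \sigma_a(h)$. So the last sum is
$\theta_a(w)$, and we conclude by induction on $n$.
\end{proof}

Next we use the remaining halfspaces to build an element that has small
exponent sum and translates far. Let $D$ be the sum of the sizes of the
basic chains whose values are at most $r$. Each of $\CH(y|ty)$ and
$\CH(y|by)$ contains at most $D$ halfspaces that are not straight.

\begin{proposition}\label{prop:excess}
If $D > 0$, then there is $g \in H$ with $1 \leq \chi(g) \leq 2d$ and
$|g| \leq (4M+5)r$ such that
\[ N\ell(g) \geq S(g^N) + 5dND - D. \]
\end{proposition}

\begin{proof}
Some basic chain $h_1 \supsetneq \cdots \supsetneq h_q$ has values at
most $r$ and size $q \geq D/(2d)$. Say that it lies in $\CH(y|sy)$, where
$s \in \{t,b\}$. Since $r < L$, there are $f_1$ and $f_2$ of length at
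most $r$ that flip $h_1$ and $h_q^*$ respectively. As there are no
inversions,
\[ f_1^{\pm1}h_1 \subsetneq h_1^*, \qquad
f_2^{\pm1}h_1^* \subseteq f_2^{\pm1}h_q^* \subseteq h_q \subseteq h_1. \]
Thus $\gamma = f_2f_1f_2^{-1}f_1^{-1}$ satisfies
$\gamma h_1 \subsetneq h_q$ and $\chi(\gamma) = 0$.

For some $1 \leq j \leq d$, the halfspaces $h_1$ and $t^jh_1$ do not
cross. Hence one of the following four inclusions holds, and we choose
$u$ accordingly:
\[ u = \begin{cases}
t^j & \text{if } t^jh_1 \subseteq h_1, \\
f_2t^jf_1f_2^{-1}f_1^{-1} & \text{if } t^jh_1^* \subseteq h_1^*, \\
f_2t^jf_2^{-1}t^j & \text{if } t^jh_1 \subseteq h_1^*, \\
t^jf_1t^jf_1^{-1} & \text{if } t^jh_1^* \subseteq h_1.
\end{cases} \]
In each case $uh_1 \subseteq h_1$, $1 \leq \chi(u) \leq 2d$ and
$|u| \leq 5r$. The element $g = u\gamma^M$ therefore has the required
length and exponent sum.

Consider the halfspaces
\[ g^iu\gamma^nh_l, \qquad 0 \leq i < N,\quad 0 \leq n < M,\quad
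1 \leq l \leq q. \]
In the lexicographic order on $(i,n,l)$ they strictly decrease, so there
are $NMq \geq 5dND$ of them. None is straight, by Lemma
\ref{lm:invariant}(1). Each such $h$ satisfies
$h_1 \supseteq h \supseteq g^Nh_1$. Consequently
\[ g^Nh \subseteq h, \qquad y \notin h, \qquad g^Nsy \in h. \]
If $g^Ny \notin h$, then $g^{-N}h$ lies in $\CH(y|sy)$, and it is not
straight by Lemma \ref{lm:invariant}(3). This can happen for at most $D$
of our halfspaces.

So $\CH(y|g^Ny)$ contains at least $5dND - D$ halfspaces that are not
straight and are mapped into themselves by $g^N$. Its $S(g^N)$ straight
halfspaces are also mapped into themselves, by Lemma \ref{lm:sign}(3).
Lemma \ref{lm:skewer} completes the proof.
\end{proof}

\begin{theorem}\label{th:B}
Let $d \geq 2$ and $N = d!$. There is a number $L = L(d)$ with the
following property. If $H$ acts on a CAT(0) cube complex of dimension at
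most $d$, and
\[ \ell(g) = \chi(g)\ell(t) \quad\text{whenever } \chi(g) > 0
\text{ and } |g| \leq L, \]
then $[t^N,b^N]^N$ fixes a point.
\end{theorem}

\begin{proof}
Take $L$ from \eqref{eq:constants}. Subdivision preserves the hypothesis,
so we may assume that there are no inversions.

We first show that $D = 0$. Suppose not. Let $g$ be given by Proposition
\ref{prop:excess}, and put
\[ m = \chi(g), \qquad g' = g^{-N}(t^N)^{2m}. \]
Then $\chi(g') = Nm$. Since $m \leq 2d \leq 2r$, we have
\[ N|g'| \leq N^2(|g| + 2m) \leq N^2(4M+9)r = R \leq L. \]
The hypothesis therefore applies to $g$ and $g'$. The same estimate lets
us apply Lemma \ref{lm:additive} to $g'^N$, written as a product of $N$th
powers of $g^{-1}$ and $t$. Using also Lemma \ref{lm:sign}(3) and
\eqref{eq:theta}, we find
\begin{align*}
N\ell(g') \geq S(g'^N) \geq \theta_t(g'^N)
&= N\bigl(2m\,\theta_t(t^N) - \theta_t(g^N)\bigr) \\
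&\geq N\bigl(2mS(t^N) - S(g^N)\bigr).
\end{align*}
Divide by $N$ and add the inequality of Proposition \ref{prop:excess}.
The terms $S(g^N)$ cancel, leaving
\begin{equation}\label{eq:lower}
2mN\ell(t) = N\ell(g) + \ell(g') \geq 2mS(t^N) + 5dND - D.
\end{equation}
On the other hand, $\CH(y|t^Ny)$ is contained in the union of the sets
$t^i\CH(y|ty)$ with $0 \leq i < N$. By Lemma \ref{lm:invariant}(3), at
most $ND$ of its elements are not straight. Hence
\begin{equation}\label{eq:upper}
N\ell(t) \leq \dist(y,t^Ny) \leq S(t^N) + ND.
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} give
$5dND - D \leq 2mND \leq 4dND$. This says that $dN \leq 1$, which is
false. Thus $D = 0$.

Now let $c = [t^N,b^N] = t^Nb^Nt^{-N}b^{-N}$, so that
$N|c| = 4N^2 \leq R$. Write $c^N$ as a product of $N$th powers of
$t^{\pm1}$ and $b^{\pm1}$. Then \eqref{eq:theta} and Lemma
\ref{lm:additive} give $S(c^N) = \theta_c(c^N) = 0$. But since $D = 0$,
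every element of $\CH(y|c^Ny)$ is straight, by parts (1) and (2) of Lemma
\ref{lm:invariant}. So this set is empty, and $c^Ny = y$.
\end{proof}

Consider the conjugacy classes of elements $g \in H$ that are not proper
powers and have $\chi(g) > 0$ and $|g| \leq L$. Let $\CG$ contain one
representative of each of these finitely many classes, except for the
class of $t$. For $g \in \CG$ we write $m_g = \chi(g)$.

\begin{corollary}\label{co:criterion}
Let $H \to G$ be a homomorphism under which $g$ and $t^{m_g}$ have
conjugate images for every $g \in \CG$. Then the image of $[t^N,b^N]^N$
fixes a point in every action of $G$ on a CAT(0) cube complex of
dimension at most $d$.
\end{corollary}

\begin{proof}
An element of $H$ of length at most $L$ and positive exponent sum is
conjugate to a positive power of an element of $\CG \cup \{t\}$. So the
induced action of $H$ satisfies the hypothesis of Theorem \ref{th:B}.
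\end{proof}

\section{Producing hyperbolic fully irreducible
automorphisms}\label{sc:fi}

In this section we build automorphisms whose mapping tori satisfy the
hypothesis of Corollary \ref{co:criterion}.

The elements $b_i = t^ibt^{-i}$, for $i \in \BZ$, form a basis of
$\ker\chi$. Write each $g \in \CG$ as $g = w_gt^{m_g}$ with
$w_g \in \ker\chi$. Take representatives of length at most $L$ and
conjugate them by $t^{L+2}$. In this way we may assume that every $w_g$
is a word in $b_2,\ldots,b_{2L+2}$.

Fix any $p \geq 2L+3$, and let $F_k$ be the free group with basis
\[ b_0,\ldots,b_p \quad\text{and}\quad
x_{g,j} \quad (g \in \CG,\ 0 \leq j < m_g). \]
Thus $k = p + 1 + \sum_{g \in \CG} m_g$. Define $\Psi \in \Aut F_k$ by
\begin{align*}
\Psi(b_i) &= b_{i+1} \quad (i < p), & \Psi(b_p) &= b_0, \\
\Psi(x_{g,j}) &= x_{g,j+1} \quad (j < m_g - 1), &
\Psi(x_{g,m_g-1}) &= x_{g,0}w_g.
\end{align*}
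Let $P_i$ be generated by all basis elements other than $b_i$. As the
words $w_g$ involve only $b_2,\ldots,b_{p-1}$, we have
$\Psi(P_p) = P_0$ and $\Psi(P_0) = P_1$.

List the basis of $P_0$ as $s_1,\ldots,s_{k-1}$ and put
\[ v = s_1^{5k}s_2^{5k} \cdots s_{k-1}^{5k}. \]
This word is cyclically reduced and is not a proper power. Its Whitehead
graph contains a cycle through all $2(k-1)$ vertices, so it is connected
and has no cut vertex. By Whitehead's lemma \cite{Stallings2}, $v$ lies
in no proper free factor of $P_0$. Let $\delta$ be the Dehn twist that is
the identity on $P_0$ and sends $b_0$ to $b_0v$. Fix $n \geq 10k$ and set
\[ \Phi = \delta^n\Psi. \]
Note that $\Phi$ agrees with $\Psi$ on $P_p$, and that
$\Phi(b_p) = b_0v^n$.

For a nontrivial finitely generated $A \leq F_k$, let $e_i(A)$ be the
number of $b_i$--edges in its core graph. The automorphism $\Psi$ carries
$T(P_p,b_p)$ to $T(P_0,b_0)$ and carries $T(P_0,b_0)$ to $T(P_1,b_1)$,
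while $\delta$ preserves $T(P_0,b_0)$. By Section \ref{ssc:core},
\begin{equation}\label{eq:shift}
e_0(\Psi A) = e_p(A), \qquad e_1(\Psi A) = e_0(A), \qquad
e_0(\delta A) = e_0(A).
\end{equation}

\begin{lemma}\label{lm:flare}
Let $B$ be a nontrivial cyclic subgroup or proper free factor of $F_k$,
with $e_0(B) > 0$. Then
\[ e_1(B) + e_p(\delta^nB) > 2e_0(B). \]
\end{lemma}

\begin{proof}
First, no conjugate of $B$ contains a nontrivial power of $v$. If $B$ is
cyclic, this holds because its cyclically reduced generator involves
$b_0$. Suppose that $B$ is a free factor and, after conjugating, contains
such a power. Then $v \in B$. The subgroup $B \cap P_0$ is a free factor
of $P_0$ containing $v$, so $P_0 \leq B$. As $P_0$ is a free factor of
rank $k-1$, this forces $B = P_0$, contrary to $e_0(B) > 0$.

Let $\Gamma$ be the core graph of $B$. Call the initial and terminal
vertices of its $b_0$--edges \emph{tails} and \emph{heads}. Call the
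components that remain after deleting the open $b_0$--edges
\emph{pieces}. By attaching trees, extend each piece $\Delta$ to a
covering space $\widehat\Delta$ of the rose of $P_0$. By the previous
paragraph, no closed path in $\widehat\Delta$ is labeled by a nontrivial
power of $v$ or of a cyclic permutation of $v$. Consequently:
\begin{itemize}
\item[$(*)$] a path in $\widehat\Delta$ labeled $v^j$, with $j > 0$,
contains at least $j$ distinct $b_1$--edges and at least $j$ distinct
$b_p$--edges.
\end{itemize}

For a head $z \in \Delta$, let $\alpha_z$ be the path in $\widehat\Delta$
that is labeled $v^n$ and ends at $z$, and let $z'$ be its initial
vertex. Take the disjoint union of the graphs $\widehat\Delta$ and
reattach the $b_0$--edges, keeping each tail and moving each head $z$ to
$z'$. The map $z \mapsto z'$ is injective, so the resulting graph is
immersed in the rose. It represents $\delta^nB$, because it is obtained
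by relabeling each original $b_0$--edge as $b_0v^n$ and folding the part
labeled $v^n$ onto $\alpha_z$.

Let $\Gamma'$ be the core of this graph. It contains all of the
$b_0$--edges, by \eqref{eq:shift}. Hence
$\Delta' = \Gamma' \cap \widehat\Delta$ is a convex subgraph of
$\widehat\Delta$. It contains the tails in $\Delta$, and it contains $z'$
for each head $z \in \Delta$.

\smallskip
\noindent\emph{Claim. If $\Delta$ contains a head, then either $\Delta$
has more than $4k$ edges labeled $b_1$, or $\Delta'$ has more than $4k$
edges labeled $b_p$.}
\smallskip

Let $z \in \Delta$ be a head. We decompose $\alpha_z$ as a path in
$\Delta'$, followed by a path $\beta$, followed by a path in $\Delta$. If
$\Delta$ and $\Delta'$ meet, then their union is convex, and we can take
$\beta$ to be trivial. If they are disjoint, then $\widehat\Delta$ is a
tree and $\Delta$ contains no tail. In this case $\beta$ is the shortest
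path from $\Delta'$ to $\Delta$, which is independent of $z$.

Suppose that $\beta$ is shorter than $v$. Then one of the other two parts
of $\alpha_z$ contains a subpath labeled $v^j$ with
$j \geq (n-2)/2 > 4k$, and the claim follows from $(*)$.

Otherwise $\Delta$ is a finite tree without tails. As $\Gamma$ has no
vertex of valence one, $\Delta$ contains two distinct heads $z_1$ and
$z_2$. Both $\alpha_{z_1}$ and $\alpha_{z_2}$ run through $\beta$, whose
label contains a cyclic permutation of $v$. Since $v$ is not a proper
power, they enter $\beta$ at the same position in $v$. Thus $z_1$ and
$z_2$ are joined by a path labeled by a nonzero power of $v$. This path
is embedded, lies in $\Delta$, and has at least $5k$ edges labeled $b_1$.
The claim follows.

Finally, a piece $\Delta$ contains at most $2k$ heads. Indeed, collapse a
maximal tree of $\Delta$ in $\Gamma$. The quotient has rank at most $k$
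and its other vertices have valence at least two, so the new vertex has
valence at most $2k$. Thus at least $e_0(B)/(2k)$ pieces contain a head.
Summing the claim over these pieces proves the lemma.
\end{proof}

Lemma \ref{lm:flare} gives no information about an orbit on which the
twist has no effect. We now rule out such orbits.

\begin{lemma}\label{lm:escape}
If $a \in F_k$ is nontrivial, then $\Phi^i(a)$ is not conjugate into
$P_p$ for some $i \geq 0$.
\end{lemma}

\begin{proof}
Let $F_\infty$ be the free group on the $x_{g,j}$ and all $b_i$ with
$i \in \BZ$. Let $\Theta \in \Aut F_\infty$ agree with $\Psi$ on the
$x_{g,j}$ and send every $b_i$ to $b_{i+1}$. Then $\Theta = \Phi$ on
$P_p$. If the lemma fails for $a$, then by induction $\Theta^i(a)$ is
conjugate into $P_p$ for all $i \geq 0$.

This is impossible if the cyclically reduced form of $a$ involves only
the letters $b_i$, since $\Theta$ shifts their indices. So, after
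possibly inverting $a$, its cyclic word contains a letter $x = x_{g,j}$.
This letter is followed by a possibly empty word $u$ in the $b_i$, and
then by a letter $x'^{\pm1}$ with $x' = x_{g',j'}$. The last letter may
be the original occurrence of $x$.

The group $F_\infty \rtimes_\Theta \la t \ra$ contains $H$, and in it
$x^{-1}t^{m_g}x = t^jgt^{-j}$. Let $Q > 0$ be a common multiple of the
numbers $m_g$, and put
\[ \alpha_x = x^{-1}t^Qx = (t^jgt^{-j})^{Q/m_g} \in H. \]
Then $\Theta^{Qi}(x) = x\,\alpha_x^it^{-Qi}$, where
$\alpha_x^it^{-Qi} \in \ker\chi$. Applying $\Theta^{Qi}$ therefore
replaces the word $u$ between $x$ and $x'^{\pm1}$ by
\[ u_i = \alpha_x^i\,u\,\beta^{-i}, \]
where $\beta = t^Q$ if the exponent of $x'$ is $1$, and
$\beta = \alpha_{x'}$ if it is $-1$. None of the letters $x_{g,j}^{\pm1}$
cancel, because a nontrivial word between two mutually inverse such
letters is replaced by one of its $H$--conjugates. Hence
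$u_i \in \la b_0,\ldots,b_{p-1} \ra$ for all $i \geq 0$.

Put $\beta' = u\beta u^{-1}$. Then
$\alpha_x^i\beta'^{-i} = u_iu^{-1}$ also lies in
$\la b_0,\ldots,b_{p-1} \ra$. So every prefix of its reduced word in $t$
and $b$ has exponent sum between $0$ and $p-1$. If $\alpha_x$ and
$\beta'$ did not commute, the cancellation between $\alpha_x^i$ and
$\beta'^{-i}$ would be bounded independently of $i$. There would then be
prefixes of arbitrarily large exponent sum, as $\chi(\alpha_x) = Q$. So
these two elements commute. Since both have exponent sum $Q$, they are
equal.

Now compare maximal roots in the equation $\alpha_x = u\beta u^{-1}$. As
$g$ is not conjugate to $t$, we must have $\beta = \alpha_{x'}$, so the
exponent of $x'$ is $-1$. Moreover $g' = g$, and $t^{-j}ut^{j'}$ commutes
with $g$ and is therefore a power of $g$. Its exponent sum $j' - j$ is
smaller than $m_g$ in absolute value, so $j' = j$ and $u = 1$. Thus the
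cyclically reduced form of $a$ contains $xx^{-1}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:fi}
The outer class of $\Phi$ is hyperbolic and fully irreducible.
\end{proposition}

\begin{proof}
Suppose not. Then some nontrivial cyclic subgroup or proper free factor
$A$ has a periodic conjugacy class, so the sequence
$E_i = e_0(\Phi^iA)$, $i \in \BZ$, is periodic. For
$B = \Psi\Phi^{i-1}A$ we have $\delta^nB = \Phi^iA$, and
\eqref{eq:shift} gives
\[ e_1(B) = E_{i-1}, \qquad e_0(B) = E_i, \qquad
e_p(\delta^nB) = E_{i+1}. \]
By Lemma \ref{lm:flare}, $E_{i-1} + E_{i+1} > 2E_i$ whenever $E_i > 0$.
This inequality cannot hold at a maximum of the sequence, so every $E_i$
is zero. Then $e_p(\Phi^iA) = E_{i+1} = 0$, and $\Phi^iA$ is conjugate
into $P_p$ for all $i$. This contradicts Lemma \ref{lm:escape}.
\end{proof}

\section{A hyperbolic mapping torus for every dimension}\label{sc:main}

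It remains to combine the two preceding sections.

\begin{theorem}\label{th:A}
For every $d \geq 2$ there is a number $k(d)$ with the following
property. If $k \geq k(d)$, then there are a hyperbolic fully irreducible
$\phi \in \Out F_k$ and a nontrivial element of $F_k$ that fixes a point
in every action of $G_\phi$ on a CAT(0) cube complex of dimension at most
$d$. In particular, $G_\phi$ has cubical dimension greater than $d$.
\end{theorem}

\begin{proof}
Let $k(d) = 2L + 4 + \sum_{g \in \CG} m_g$. As $p$ varies, Section
\ref{sc:fi} gives an automorphism $\Phi$ of $F_k$ for every
$k \geq k(d)$. Its outer class $\phi$ is hyperbolic and fully irreducible
by Proposition \ref{prop:fi}.

Map $H$ to $G_\phi$ by $t \mapsto t$ and $b \mapsto b_0$. For
$0 \leq i \leq p$, this sends $t^ibt^{-i}$ to the basis element $b_i$.
For $g \in \CG$ we have $\Phi^{m_g}(x_{g,0}) = x_{g,0}w_g$, and so in
$G_\phi$
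\[ x_{g,0}^{-1}\,t^{m_g}\,x_{g,0} = w_gt^{m_g}. \]
The right side is the image of $g$, so Corollary \ref{co:criterion}
applies. As $N \leq p$, the image of $[t^N,b^N]^N$ is
$(b_N^Nb_0^{-N})^N$. This is a nontrivial element of $F_k$. It has
infinite order, so an action in which it fixes a point is not proper.
\end{proof}

Since $|\CG| \leq 2\cdot3^L$ and $m_g \leq L$, the constants in
\eqref{eq:constants} give $\log\log k(d) = O(d^2\log d)$.

The same criterion applies to the graphs of free groups with cyclic edge
groups that were cubulated by Hsu and Wise \cite{HsuWise}.

\begin{corollary}\label{co:graph}
For every $d \geq 2$, the group
\[ \Gamma_d = \la\, t,\ b,\ x_g \ (g \in \CG) \mid
x_g^{-1}t^{m_g}x_g = g \,\ra \]
is hyperbolic and has cubical dimension greater than $d$.
\end{corollary}

\begin{proof}
This is a multiple HNN extension of $H$ over cyclic subgroups. Thus $H$
embeds, and the bound on dimension follows from Corollary
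\ref{co:criterion}.

The elements of $\CG \cup \{t\}$ generate pairwise nonconjugate maximal
cyclic subgroups of $H$. Each edge of the Bass--Serre tree has an end at
which it is attached along some $\la g \ra$ with $g \in \CG$. At that
vertex, its stabilizer meets the stabilizer of every other edge
trivially. So segments of three edges have trivial pointwise stabilizers,
and the splitting is acylindrical. Cyclic subgroups of $H$ are
quasiconvex. An acylindrical finite graph of hyperbolic groups with
quasiconvex edge groups has hyperbolic fundamental group \cite{BF}.
\end{proof}

\begin{remark}
By Brown's gluing theorem \cite{Brown}, each $\Gamma_d$ is the
fundamental group of a compact negatively curved $2$--complex. So Theorem
\ref{th:B} does not extend to CAT(0) spaces of bounded dimension. Also,
$\Gamma_d$ is the group $F_\infty \rtimes_\Theta \la t \ra$ from Lemma
\ref{lm:escape}. Linton's theorem \cite{Linton} embeds every finitely
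generated hyperbolic group of this form in a hyperbolic mapping torus of
a free group of finite rank. This gives another route from Corollary
\ref{co:graph} to unbounded cubical dimension, if one does not ask for
full irreducibility.
\end{remark}

\end{document}
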